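\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{result}{Result}[section]
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Fully nonlocal states of many qubits]{Fully nonlocal pure states of many qubits: a Lee--Yang criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
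We determine which pure states of $n$ qubits are fully nonlocal, meaning that no positive fraction of their statistics under general local measurements has a local hidden variable model. A state has this property if and only if, in every product basis, the generating polynomial of its amplitudes has a zero in the closed unit polydisc. We then list all pure three-qubit states that are fully nonlocal, and all those that admit a Greenberger--Horne--Zeilinger paradox. We show that a symmetric state is fully nonlocal exactly when its Majorana points lie in no open hemisphere. Paradoxes need no fine tuning of the state: they occur on an open set as soon as $n\ge4$, and for all but a doubly exponentially small fraction of states as $n$ grows. The proof rests on a description of the boundary zeros of stable polynomials and on Bochner's tube theorem.
\end{abstract}

\maketitle
\noindent\textbf{MSC2020 subject classifications:} 81P40, 81P15, 32A60.

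\section{Introduction}

We study the question of which quantum states are fully nonlocal. Elitzur, Popescu \& Rohrlich \cite{EPR} measured the nonlocality of a state by its \emph{local content}, the largest fraction of its measurement statistics that a local model can reproduce. The state is \emph{fully nonlocal} if this fraction is zero. The best known reason for it to vanish is a Greenberger--Horne--Zeilinger (GHZ) paradox \cite{GHZ}, or equivalently a finite game that the state wins with certainty and classical players cannot. A state can also be fully nonlocal with no paradox, as the singlet is \cite{EPR,BKP,BMT}.

The problem of identifying the fully nonlocal states is recorded as open by Renner et al.\ \cite{Renner}, who give separate necessary and sufficient conditions for two parties. For pure states of two qubits the answer is known: only the maximally entangled ones qualify \cite{EPR,PBG,Renner}. For more qubits the known results are partial. Connected graph states on three or more vertices admit paradoxes \cite{Guhne}. A state is fully nonlocal if measurements on all but two qubits always leave a maximally entangled pair \cite{Almeida}. For three qubits and projective measurements, Abramsky et al.\ \cite{Abramsky} confined paradoxes to the balanced states of the GHZ class and constructed a countable family of them, and further families were found in \cite{dSJY}.

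Here we solve the problem for pure states of any number of qubits, with one qubit per party and arbitrary measurements (POVMs). The answer depends only on the outcomes of probability zero. The local content is positive exactly when the parties can choose closed hemispheres of their Bloch spheres whose product contains no such outcome. Most of the work concerns the critical states, for which open hemispheres can avoid these outcomes but closed ones cannot. The singlet, GHZ and W states are all critical.

In Section \ref{sec:criterion} we explain the criterion and summarise our results. In Section \ref{sec:zeros} we describe the zeros of a critical state on the boundaries of the hemispheres, and in Section \ref{sec:content} we use them to prove the criterion (Theorem \ref{thm:main}). Section \ref{sec:examples} treats three-qubit, symmetric and random states, and Section \ref{sec:conclusion} discusses what remains open. The longer proofs are in the appendices.

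\subsection{Notation}
Let $\Sp$ be the unit sphere of $\R^3$, and let $\ket{x}\in\C^2$ be a unit vector with Bloch vector $x\in\Sp$. For a unit vector $\psi\in(\C^2)^{\otimes n}$ we set
\[
Q(x)=\big|\langle\psi|\,(\ket{x_1}\otimes\dots\otimes\ket{x_n})\big|^2,\qquad Z=\{x\in\Sp^n:Q(x)=0\}.
\]
We write $x_J=(x_k)_{k\in J}$ and $\one=(1,\dots,1)$. The convex and conic hulls of a set are denoted by $\conv$ and $\cone$. For $e\in\Sp$ let $H(e)=\{x\in\Sp:x\cdot e>0\}$, and define
\[
K=\Big\{h\in\Sp^n:Z\cap\prod_kH(h_k)=\emptyset\Big\},\qquad
K_+=\Big\{h\in\Sp^n:Z\cap\prod_k\overline{H(h_k)}=\emptyset\Big\}.
\]
The set $K$ is compact and $K_+\subset K$ is open.

A basis $(\chi_k,\chi_k')$ of $\C^2$ defines a \emph{chart}, in which $w_k\in\C\cup\{\infty\}$ stands for the Bloch vector of $\chi_k+w_k\chi'_k$. In charts, $Z$ is the zero set of the multi-affine polynomial
\[
p(w)=\langle\psi|\,\textstyle\bigotimes_k(\chi_k+w_k\chi_k'),
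\]
which we call the \emph{amplitude}. Any open spherical cap is the upper half-plane $\HH$ in a suitable chart. A polynomial is \emph{stable} if it has no zero in $\HH^n$.

\section{A hemisphere criterion}\label{sec:criterion}

\subsection{Intuition for two qubits}
Every qubit measurement can be refined to one of rank one. Its elements are then
\begin{equation}\label{eq:povm}
2q_j\ket{x_j}\langle x_j|,\qquad q_j>0,\qquad \sum_jq_j=1,\qquad \sum_jq_jx_j=0,
\end{equation}
and we name the outcomes by the points $x_j$. Every closed hemisphere contains an outcome. Conversely, the points that a party never outputs cannot surround the origin, because some measurement would then have no answer. So the possible answers of a deterministic party fill an open hemisphere.

Take $\psi=\cos\vartheta\ket{00}+\sin\vartheta\ket{11}$, whose amplitude in the standard charts is $\cos\vartheta+\sin\vartheta\,w_1w_2$. If $0\le\vartheta<\pi/4$, it has no zero with $|w_1|,|w_2|\le1$. The parties obtain a local model of positive weight by answering in or near the northern hemisphere. If $\vartheta=\pi/4$, every $h\in K$ has zeros on its boundary. A single strategy is then forced to give answers of arbitrarily small probability, and so has weight zero.

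This does not yet rule out a local model, which could spread its weight over a continuum of hemispheres. Answers at distance $\delta$ from a zero have probability $O(\delta^2)$, so we must catch all strategies with $o(\delta^{-2})$ such events. For the singlet this is done by the chained Bell inequalities \cite{BKP}. For $n$ qubits the set $K$ can have large dimension. Our main step is to show that a curve of zeros is nevertheless always enough.

\subsection{Relationships to Lee--Yang polynomials and state exclusion}
In a product of orthonormal bases, the generating polynomial of $\psi$ is
\[
f_\psi(u)=\sum_{a\in\{0,1\}^n}\psi_a\,u_1^{a_1}\cdots u_n^{a_n}.
\]
Up to complex conjugation it is the amplitude, in charts where the unit disc is the hemisphere around $\ket0$. Hence $K_+\neq\emptyset$ if and only if $f_\psi$ has no zero in the closed unit polydisc in some such basis. Polynomials without zeros in a polydisc go back to Lee \& Yang \cite{LeeYang}. The corresponding states are studied in Hamiltonian complexity under the name of Lee--Yang tensors \cite{WBGL}.

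Hemisphere strategies were used to exclude paradoxes in \cite{BMT,Abramsky}. The observation that never-used outcomes cannot surround the origin is the qubit criterion for antidistinguishability \cite{HK}. The link between antidistinguishability and full nonlocality is due to \cite{Renner}.

\subsection{Definitions and main results}
Give each party a finite family of measurements with finitely many outcomes. A \emph{strategy} $\omega$ assigns an outcome $\omega_k(M)$ to each measurement $M$ of each party $k$. A \emph{local part} is a measure $\mu$ on strategies such that
\begin{equation}\label{eq:local}
\mu\{\omega_k(M_k)=j_k\text{ for all }k\}\le\langle\psi|M_{1,j_1}\otimes\dots\otimes M_{n,j_n}\ket\psi
\end{equation}
for all choices of measurements and outcomes.

\begin{definition}
The local content $\LC(\psi)$ is the infimum, over all finite families, of the largest mass of a local part. The state is \emph{fully nonlocal} if $\LC(\psi)=0$. It \emph{admits a paradox} if for some finite family every strategy produces an outcome of probability zero.
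\end{definition}

A state that admits a paradox is fully nonlocal. Our results are as follows.

\begin{result}
A pure state of $n$ qubits is fully nonlocal if and only if, in every product of orthonormal bases, $f_\psi$ has a zero in the closed unit polydisc (Theorem \ref{thm:main}).
\end{result}

\begin{result}
For three qubits, both full nonlocality and the existence of a paradox are decided by explicit inequalities in the parameters of the normal form (Theorem \ref{thm:three}).
\end{result}

\begin{result}
A symmetric state is fully nonlocal if and only if the origin lies in the convex hull of its Majorana points (Theorem \ref{thm:sym}).
\end{result}

\begin{result}
The states that admit a paradox have positive volume if and only if $n\ge4$. The fraction of states that admit none is at most $Ce^{-c2^n}$ (Theorem \ref{thm:random}).
\end{result}

\section{Zeros on the boundary}\label{sec:zeros}

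This section concerns only the geometry of $Z$ and $K$. We begin with a convexity property.

\begin{proposition}[Convexity]\label{prop:convex}
Let $h,h'\in K$ with $h_k'\ne-h_k$ for all $k$. Then the shortest geodesic of $\Sp^n$ from $h$ to $h'$ lies in $K$. The same holds for $K_+$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Choose charts in which $0$ and $\infty$ are antipodal points orthogonal to $h_k$ and $h_k'$. We can arrange that the $k$th hemisphere at time $s\in[0,1]$ is $\{st_k<\arg w_k<\pi+st_k\}$, where $0\le t_k<\pi$. The function $1/p(e^{\zeta_1},\dots,e^{\zeta_n})$ is holomorphic when $\im\zeta$ lies in the connected open set $(0,\pi)^n\cup(t+(0,\pi)^n)$. Bochner's theorem \cite{Bochner} says that a holomorphic function on the tube over a connected open set extends to the tube over its convex hull. So $p(e^{\zeta_1},\dots,e^{\zeta_n})\neq0$ when $\im\zeta\in st+(0,\pi)^n$, which proves the first claim.

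For the second, $h\in K_+$ if and only if $h$ belongs to the set $K$ of every state near $\psi$. Indeed, a small local rotation moves any boundary zero into the open hemispheres.
\end{proof}

\begin{definition}
A point $z_J\in\Sp^J$ is a \emph{partial zero} if $Q(z_J,\cdot)$ vanishes identically. It is a \emph{minimal zero} if moreover no $z_{J'}$ with $J'\subsetneq J$ is a partial zero. It lies \emph{on the equators of $h$} if $z_k\cdot h_k=0$ for all $k\in J$.
\end{definition}

A minimal zero on the equators produces further zeros just outside the hemispheres.

\begin{lemma}\label{lem:roots}
Let $h\in K$, let $z_J$ be a minimal zero on its equators, and let $k\in J$. Let $W\subset\prod_{l\notin J}H(h_l)$ be open and non-empty. Let $R$ be the set of $k$th coordinates of those $x\in Z$ with $x_{J^c}\in W$ and $x_l\in H(h_l)$ for $l\in J\setminus\{k\}$. Then $z_k\in\overline R$. If $|J|\ge2$ and $\kappa>0$, then $R$ contains every $c\ne z_k$ close enough to $z_k$ with $c\cdot h_k\le-\kappa|c-z_k|$.
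\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
See Appendix \ref{app:stable}.
\end{proof}

The next result describes what prevents the hemispheres from being tilted away from the zeros.

\begin{definition}\label{def:balanced}
Let $h\in K$ and $\emptyset\ne E\subset\{1,\dots,n\}$. For $k\in E$ let $P_k$ be the set of points $z_k$, where $z_J$ runs over the minimal zeros on the equators of $h$ with $k\in J\subset E$. We call $E$ \emph{balanced for $h$} if
\begin{enumerate}
\item $0\in\conv P_k$ for every $k\in E$, and
\item there is a partial zero $z_J$ with $J\subset E$ and $-z_k\in\cone P_k$ for every $k\in J$.
\end{enumerate}
\end{definition}

\begin{proposition}[Balanced zeros]\label{prop:balanced}
If $K_+=\emptyset$, then every $h\in K$ has a balanced set.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:balanced}]
The proof uses duality for hyperbolicity cones and is given in Appendix \ref{app:balanced}.
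\end{proof}

When the hemispheres of a balanced set can move within $K$, the zeros have more structure.

\begin{definition}
A point $X\in\Sp^F$ with $F\neq\emptyset$ is an \emph{antipodal zero} if for each $k\in F$ there are sets $J,J'\subset F$, both containing $k$, such that $X_J$ and $-X_{J'}$ are minimal zeros.
\end{definition}

These sets have at least two elements. Indeed, if one coordinate $z_k$ is a partial zero, then qubit $k$ is unentangled and no other minimal zero involves $k$.

\begin{proposition}[Local structure]\label{prop:structure}
Let $K_+=\emptyset$. Every $h^1\in K$ has a neighbourhood $L$ in $K$ for which one of the following holds.
\begin{enumerate}
\item Some set $E$ is balanced for $h^1$, and $h_E=h_E^1$ for all $h\in L$.
\item There is a Lipschitz curve $\gamma:[0,1]\to\Sp^F$ of antipodal zeros, possibly constant, such that every $h\in L$ has some $\gamma(\tau)$ on its equators.
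\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
See Appendix \ref{app:structure}.
\end{proof}

\section{The local content}\label{sec:content}

\subsection{From strategies to hemispheres}
Give each party all measurements \eqref{eq:povm} with at most four outcomes, at distinct points. The set $\Omega$ of strategies is compact in the product topology. Let $V_k(\omega)\subset\Sp$ be the set of all outputs of party $k$, and call $\omega$ \emph{admissible} if $Z\cap\prod_kV_k(\omega)=\emptyset$. Let $\Omega_h$ be the set of admissible $\omega$ with $H(h_k)\subset V_k(\omega)$ for all $k$.

\begin{lemma}\label{lem:strategies}
Every admissible strategy lies in $\Omega_h$ for some $h\in K$. The state admits no paradox if and only if there are sets $V_k\subset\Sp$ with
\begin{equation}\label{eq:transversal}
0\notin\conv(\Sp\setminus V_k)\ \text{ for all }k,\qquad Z\cap\prod_kV_k=\emptyset.
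\end{equation}
In particular, it admits a paradox if $K=\emptyset$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:strategies}]
By Carath\'eodory's theorem, a set whose convex hull contains $0$ contains all outcomes of one of our measurements. So the output sets of an admissible strategy satisfy \eqref{eq:transversal}. For any such sets, separation gives $h_k$ with $H(h_k)\subset V_k$, and then $h\in K$.

If no strategy is admissible, compactness of $\Omega$ gives a finite family with a paradox. Conversely, given \eqref{eq:transversal}, party $k$ can refine any measurement to rank one and pick an outcome in $V_k$. The resulting joint outcomes all have positive probability.
\end{proof}

Let $R_k(h)$ be the set of $k$th coordinates of those $x\in Z$ with $x_l\in H(h_l)$ for all $l\ne k$. Under a strategy $\omega\in\Omega_h$, party $k$ never outputs a point of $R_k(h)$. Therefore
\begin{equation}\label{eq:forced}
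\omega_k(M)=a\quad\text{whenever all outcomes of $M$ other than $a$ lie in }R_k(h).
\end{equation}

\subsection{The criterion}

\begin{theorem}[Full nonlocality]\label{thm:main}
For every $n$ and every pure state $\psi$ of $n$ qubits, $\LC(\psi)>0$ if and only if $K_+\neq\emptyset$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h\in K_+$. There are $c,\delta>0$ such that $Q(x)\ge c$ whenever $x_k\cdot h_k\ge-\delta$ for all $k$. Party $k$ refines its measurement to the form \eqref{eq:povm}. It then picks, independently of the others, an outcome with $x_j\cdot h_k\ge-\delta$, with probability proportional to $q_j$. The total weight $m$ of these outcomes satisfies $0\le m-\delta(1-m)$, so $m\ge\delta/(1+\delta)$. Comparing with the quantum probabilities gives
\[
\LC(\psi)\ge c\Big(\frac{2\delta}{1+\delta}\Big)^n>0 .
\]

Now let $K_+=\emptyset$. Every finite family has a local part of mass $\LC(\psi)$, which we extend to $\Omega$ by fixing the remaining outputs. A weak-$*$ cluster point of this net is a Radon measure $\mu$ on $\Omega$ of mass $\LC(\psi)$. It satisfies \eqref{eq:local}, because cylinder sets are open and closed. The inadmissible strategies form a union of open null sets, which is null by inner regularity. If $z_J$ is a partial zero, then summing \eqref{eq:local} over the outcomes of the other parties gives
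\begin{equation}\label{eq:quadratic}
\mu\{\omega_k(M_k)=a_k\text{ for all }k\in J\}\le C\max_{k\in J}|a_k-z_k|^2 .
\end{equation}
Here we used that $2q_j\le1$ and that $Q$ is smooth and non-negative.

Fix $h^1\in K$ and take $L$ from Proposition \ref{prop:structure}. By Lemma \ref{lem:strategies} and compactness of $K$, it is enough to show that $\Omega_L=\bigcup_{h\in L}\Omega_h$ lies in a null set, after shrinking $L$ if necessary.

\emph{Case 1.} Shrink $L$ so that, for each $l\notin E$, the hemispheres $H(h_l)$ with $h\in L$ contain a common open cap. Lemma \ref{lem:roots} then shows that $P_k$ lies in the closure of $R'_k=\bigcap_{h\in L}R_k(h)$ for every $k\in E$. Take $z_J$ from Definition \ref{def:balanced}(2). For $k\in J$ there are points $a_k\in\Sp$ arbitrarily close to $z_k$ such that $-a_k$ is a positive combination of at most three linearly independent points of $R_k'$. These points and $a_k$ are the outcomes of a measurement $M_k$. By \eqref{eq:forced}, $\omega_k(M_k)=a_k$ for all $k\in J$ and $\omega\in\Omega_L$. So $\Omega_L$ is null by \eqref{eq:quadratic}.

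\emph{Case 2.} We use a chain of settings, as in \cite{BKP}. Shrink $L$ so that $h_k\cdot h^1_k>0$ for all $h\in L$ and all $k$. For large $N$ put $\delta=N^{-2/3}$, and for $0\le j\le N$ and $k\in F$ let $a_k^j$ be the unit vector along $\gamma_k(j/N)+\delta h^1_k$. Let $G_N$ be the event that, for some $j$, every party $k\in F$ outputs $a_k^j$ in the projective measurement $\{\pm a_k^j\}$. By \eqref{eq:quadratic},
\[
\mu(G_N)=O(N\delta^2)=O(N^{-1/3}).
\]
Let $\omega\in\Omega_h$ with $h\in L$, and let $\gamma(\tau)$ lie on the equators of $h$. Choose $j$ with $|j/N-\tau|\le1/N=o(\delta)$. Then
\[
|a_k^j-\gamma_k(\tau)|=O(\delta),\qquad a_k^j\cdot h_k=\delta\,h_k^1\cdot h_k+o(\delta).
\]
Apply Lemma \ref{lem:roots} to a minimal zero that involves $k$ and is contained in $-\gamma(\tau)$. It gives $-a_k^j\in R_k(h)$ for large $N$. By \eqref{eq:forced}, $\omega\in G_N$ for all large $N$. Thus $\Omega_L\subset\liminf_NG_N$, which is null by Fatou's lemma.
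\end{proof}

\begin{remark}
The definition of $\LC$ involves arbitrarily many measurements, whereas the criterion is a first-order statement about finitely many real numbers. By the Tarski--Seidenberg theorem \cite{BCR}, the fully nonlocal states form a semialgebraic set, and membership is decidable when the amplitudes are algebraic.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Three qubits}
Up to local unitaries, permutations and normalisation, every pure state of three qubits has one of the following forms \cite{DVC,Abramsky}:
\begin{align*}
\text{(P)}\quad&\ket0\otimes(\cos\vartheta\ket{00}+\sin\vartheta\ket{11}),&&0\le\vartheta\le\pi/4,\\
\text{(W)}\quad&a_0\ket{000}+a_1\ket{100}+a_2\ket{010}+a_3\ket{001},&&a_0\ge0,\ a_1,a_2,a_3>0,\\
\text{(G)}\quad&v_1\otimes v_2\otimes v_3+\rho e^{i\Phi}\,v_1'\otimes v_2'\otimes v_3',&&0<\rho\le1 .
\end{align*}
Here $v_k=\cos\frac{\lambda_k}2\ket0+\sin\frac{\lambda_k}2\ket1$ and $v'_k=\sin\frac{\lambda_k}2\ket0+\cos\frac{\lambda_k}2\ket1$, with $0\le\lambda_k<\pi/2$. In case (G) we set
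\[
\Lambda=\max_{\beta_1+\beta_2+\beta_3=\Phi}\ \sum_{k=1}^3\arcsin(\sin\lambda_k\cos\beta_k).
\]

\begin{theorem}[Three qubits]\label{thm:three}
The fully nonlocal pure states of three qubits are exactly those of the form
\begin{enumerate}
\item \textup{(P)} with $\vartheta=\pi/4$,
\item \textup{(W)} with $a_0=0$ and $2\max_ka_k\le a_1+a_2+a_3$, or
\item \textup{(G)} with $\rho=1$ and $\Lambda\le\pi/2$.
\end{enumerate}
A pure state of three qubits admits a paradox if and only if it has the form \textup{(G)} with $\rho=1$ and $\Lambda<\pi/2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:three}]
See Appendix \ref{app:three}.
\end{proof}

For $\Phi=0$ we have $\Lambda=\lambda_1+\lambda_2+\lambda_3$. With general measurements, paradoxes therefore fill an open part of the four-parameter family of balanced states.

\subsection{Symmetric states}
If $\psi$ is invariant under permutations of the qubits, then $Q(x,\dots,x)=c\prod_{j=1}^n(1+x\cdot m_j)$ for some $c>0$. The points $m_j\in\Sp$ are its Majorana points \cite{Majorana}, and every configuration of $n$ points occurs.

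\begin{theorem}[Symmetric states]\label{thm:sym}
A symmetric state is fully nonlocal if and only if its Majorana points lie in no open hemisphere. If they lie in no closed hemisphere, then $K=\emptyset$ and the state admits a paradox.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
By the Grace--Walsh--Szeg\H{o} theorem \cite{RS}, a symmetric multi-affine polynomial with a zero in the $n$th power of a closed disc has one on its diagonal. So $(e,\dots,e)\in K_+$ if and only if all $m_j$ lie in $H(e)$.

Suppose that $h\in K$ has $h_1=\dots=h_j=e$ and $h_{j+1}\ne-e$. Parametrise the short arc from $e$ to $h_{j+1}$ by length, and let the first $j+1$ coordinates vary on it. By Proposition \ref{prop:convex}, the parameters giving points of $K$ form a convex set. This set is invariant under permutations, so we may replace the $j+1$ coordinates by their mean. Repeating this step, we reach a point of $K$ all of whose coordinates equal $\pm e$ for some $e$. The same procedure works in $K_+$. As $K_+$ is open, we can perturb antipodal coordinates there and continue until all coordinates agree. With Theorem \ref{thm:main} this proves the first claim.

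For the second claim we may assume $n\ge3$. If $(e,\dots,e)\in K$, then all $m_j$ lie in $\overline{H(e)}$. It remains to treat $h\in K$ with $h_1=e=-h_2$. Use the same chart for all parties, with $H(e)=\HH$, and fix $y\in\prod_{l\ge3}H(h_l)$. Then
\[
p=b_0(y)+b_1(y)(w_1+w_2)+b_2(y)w_1w_2
\]
has no zero with $\im w_1>0>\im w_2$. If $b_1^2\neq b_0b_2$, its zero set is the graph of a M\"obius involution that maps $\HH$ into itself, and hence onto itself. Otherwise it is constant or a multiple of $(w_1-r)(w_2-r)$ with $r$ real. In each case the point $[b_0:b_1:b_2]$ is real. It depends holomorphically on $y$, so it is constant. Thus the pair $\{1,2\}$ is unentangled with the other qubits. By symmetry so is $\{1,3\}$, hence so is qubit $1$. Then $\psi$ is a product state and its Majorana points coincide.
\end{proof}

For example, every entangled Dicke state has Majorana points at both poles, and so is fully nonlocal.

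\subsection{Random states}

\begin{theorem}[Typical states]\label{thm:random}
For $n\le3$ the fully nonlocal states have Haar measure zero. For $n\ge4$ a non-empty open set of states admits a paradox. There are absolute constants $C,c>0$ such that a Haar-random state admits a paradox with probability at least $1-Ce^{-c2^n}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:random}]
The first claim follows from Theorem \ref{thm:three}, whose case (P) also covers $n\le2$. By Hurwitz's theorem and compactness of $\Sp^n$, the condition $K\neq\emptyset$ is closed in $\psi$. For $n\ge4$ it fails for a symmetric state whose Majorana points include the vertices of a regular tetrahedron. This gives the second claim.

For the third, define the $\sqrt2$-Lipschitz function
\[
\Delta(\psi)=\Big(\sum_{a\in\{0,1\}^{n-1}}(|\psi_{1a}|-|\psi_{0a}|)_+^2\Big)^{1/2}\le1 .
\]
Let $h\in K$. Put the basis vector $\ket0$ of the first qubit at $h_1$, and put both basis vectors of every other qubit on its equator. In this basis $|\psi_{1a}|\le|\psi_{0a}|$, by continuity from the open hemispheres. So $\Delta(U\psi)=0$ for some $U\in SU(2)^{\otimes n}$.

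Writing $\psi$ as a normalised Gaussian vector gives $\mathbb E\Delta\ge\mathbb E\Delta^2=\frac12\mathbb E(|g|-|g'|)_+^2=:c_0$, where $g,g'$ are independent standard complex Gaussians. Concentration on the sphere \cite{Ledoux} yields $\mathbb P(\Delta\le c_0/2)\le2e^{-c_12^n}$. The group $SU(2)^{\otimes n}$ has a $c_0/4$-net of size $(C_1n)^{3n}$ in operator norm. Hence $\mathbb P(K\ne\emptyset)\le2(C_1n)^{3n}e^{-c_12^n}$, and Lemma \ref{lem:strategies} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
A pure state of $n$ qubits has positive local content exactly when, in some product basis, its generating polynomial has no zero in the closed unit polydisc. In that case a local model of positive weight needs no shared randomness. We have evaluated the criterion for three-qubit and symmetric states, and shown that paradoxes are typical for many qubits.

Several questions remain. Our proof uses non-projective measurements in Lemma \ref{lem:strategies} and in Case 1 of Theorem \ref{thm:main}. It therefore does not give the classification under projective measurements alone, which is the setting of \cite{Abramsky,dSJY}. We have not treated mixed states, higher local dimensions, or the genuinely multipartite notion of \cite{Almeida}. It would also be useful to bound the number of settings that a paradox needs for a random state.

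\appendix

\section{Proof of Lemma \ref{lem:roots}}\label{app:stable}

We first collect some known facts on stable polynomials (see \cite{COSW,Branden}), with short proofs. We identify a multi-affine monomial with its set of variables. We write $p_0$ for the lowest homogeneous part of $p$ and $\ord p$ for its degree. If $\varphi$ is holomorphic on $\HH$ with $\im\varphi\ge0$, the Schwarz--Pick inequality $|\varphi'(i\delta)|\le\im\varphi(i\delta)/\delta$ shows that
\begin{equation}\label{eq:pick}
|\varphi(i\delta)|/\delta\ \text{ is non-increasing in }\delta>0 .
\end{equation}

\begin{lemma}\label{lem:hurwitz}
Suppose that $Z$ does not meet a product of open caps, and let $z\in Z$ lie in its closure. If $J$ is the set of coordinates of $z$ lying on the boundary circles, then $z_J$ is a partial zero.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:hurwitz}]
Approach $z_J$ from inside the caps and apply Hurwitz's theorem in the other variables. The limit $p(z_J,\cdot)$ has an interior zero, so it vanishes identically.
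\end{proof}

\begin{lemma}\label{lem:stable}
Let $p$ be multi-affine and stable.
\begin{enumerate}
\item The polynomial $p_0$ is stable and has no zero in $(0,\infty)^n$. If $\ord p=1$, the ratios of the non-zero coefficients of $p_0$ are positive.
\item Write $p=A+w_kB$ with $A,B$ independent of $w_k$. Each of $A,B$ is stable or zero. If $B\ne0$, then $\im(A/B)\ge0$ on $\HH^{n-1}$.
\item Every monomial of $p$ contains a monomial of $p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
The polynomials $p_0$, $A$ and $B$ are limits of multiples of $p$ under positive rescalings of the variables, so Hurwitz's theorem applies. Homogeneity gives $p_0(v)\neq0$ for positive $v$. If $b,b'\neq0$ and $b/b'$ is not positive, then $b\HH+b'\HH=\C$. This proves (1), and (2) follows because the root $-A/B$ is not in $\HH$.

For (3), suppose $A,B\neq0$. By (1), $|A/B|(i\delta\one)$ is of exact order $\delta^{\ord A-\ord B}$ as $\delta\to0$. So \eqref{eq:pick} gives $\ord A\le\ord B+1$. Thus setting a variable to zero does not change the order, unless the result is the zero polynomial. Now set to zero, one at a time, all variables outside the given monomial.
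\end{proof}

\begin{lemma}\label{lem:minimal}
Let $p$ be the amplitude in charts centred at $z$, and let $d(I)$ be the minimum of $|S\cap I|$ over its monomials $S$. If $k\in J$ and $d(J\setminus\{k\})<d(J)$, then there is a minimal zero $z_{J'}$ with $k\in J'\subset J$. This applies with $J=\{1,\dots,n\}$ whenever $w_k$ occurs in $p_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:minimal}]
The point $z_I$ is a partial zero exactly when $I$ meets every monomial. A monomial $S$ attaining $d(J\setminus\{k\})$ contains $k$ and attains $d(J)$. Hence $(J\setminus S)\cup\{k\}$ meets every monomial. It meets $S$ only in $k$, so any minimal subset of it that meets every monomial contains $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
If $J=\{k\}$, then $z_k\in R$. Otherwise use charts with $H(h_l)=\HH$ and $z_J=0$. By minimality, $\partial_lp(0,\cdot)$ is a non-zero polynomial for each $l\in J$. Fix $y\in W$ at which none of these vanishes, and put $w_l=\sigma$ for $l\in J\setminus\{k\}$. By Lemma \ref{lem:stable}(1), the equation $p=0$ has the solution $w_k=-b\sigma+O(\sigma^2)$ with $b>0$. The local inverse of this map sends all small points of any sector $\{\im w_k\le-\kappa'|w_k|,\ w_k\neq0\}$ into $\HH$. Both claims follow.
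\end{proof}

\section{Proof of Proposition \ref{prop:balanced}}\label{app:balanced}

Fix $h\in K$, and let $Z_h$ be the compact set of $z\in Z$ with all coordinates on the equators of $h$. It is non-empty, by Lemma \ref{lem:hurwitz} and because $K_+=\emptyset$. At $z\in Z_h$ use the orthonormal charts in which $z_k=0$ and $h_k=i$, so that
\[
x_k\cdot h_k=\frac{2\im w_k}{1+|w_k|^2}.
\]
Since $p_0$ is stable and homogeneous, $s\mapsto p_0(v+s\one)$ has only real roots for $v\in\R^n$. Let $\Gamma_z$ be the component of $\{v\in\R^n:p_0(v)\ne0\}$ containing $\one$. By G\aa rding's theorem \cite{Garding}, it is an open convex cone and consists of the $v$ for which all these roots are negative. It contains $(0,\infty)^n$, so its dual cone $\Gamma_z^*$ lies in $[0,\infty)^n$.

The next lemma is a case of the local hyperbolicity theorem of \cite{ABG} and \cite[Section 8.7]{Hormander}.

\begin{lemma}\label{lem:cone}
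Let $z\in Z_h$ and $v\in\Gamma_z$.
\begin{enumerate}
\item There is $r>0$ such that $p(b+isv')\ne0$ for $0<s<r$ and all real $b,v'$ with $|b|<r$ and $|v'-v|<r$.
\item We have $v\in\Gamma_{z'}$ for all $z'\in Z_h$ near $z$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
Let $m=\ord p$, and choose $\kappa>0$ with $u=v-\kappa\one\in\Gamma_z$. For $(w,u')$ near $(0,u)$, the function $\sigma\mapsto p(w+\sigma u')$ has exactly $m$ zeros in a fixed small disc around $0$, and none on its boundary. If $w=b+i\epsilon\one$ with $\epsilon>0$ and $b,u'$ real, then by stability none of these zeros is real. For $b=0$, $u'=u$ and $\epsilon\to0$, they equal $i\epsilon(\tau_j+o(1))$, where the $\tau_j<0$ are the roots of $p_0(\one+\tau u)$. By connectedness they always lie in the lower half-plane. Taking $\sigma=is$, $\epsilon=\kappa s$ and $u'=v'-\kappa\one$ gives (1).

By compactness, (1) holds with a single $r$ for all $v'$ in a convex open neighbourhood $N$ of the segment $[\one,v]$. Let $z'$ have coordinates $b$ with $|b|<r$. By Hurwitz's theorem, the lowest homogeneous part of $p(b+\cdot)$ has no zero in $\R^n+iN$, so its cone contains $N$. Passing to the charts at $z'$ multiplies the $k$th coordinate of this cone by $(1+b_k^2)^{-1}$. This gives (2).
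\end{proof}

\begin{lemma}\label{lem:dual}
Let $\theta\in\Gamma_z^*$ have support $J$, and let $k\in J$. Then there is a minimal zero $z_{J'}$ with $k\in J'\subset J$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
By Lemma \ref{lem:stable}(3), the function $d$ of Lemma \ref{lem:minimal} is the same for $p$ and $p_0$. Suppose that $d(J\setminus\{k\})=d(J)=:d$. Let $v_\epsilon$ have entries $1$ outside $J$, $-\epsilon$ at $k$, and $0$ elsewhere. For every $\epsilon$, the polynomial $s\mapsto p_0(v_\epsilon+s\one)$ has leading coefficient $p_0(\one)$ and is divisible by $s^d$.

At $\epsilon=0$ its coefficient of $s^d$ is the value at $\one$ of the part of $p_0$ of degree $d$ in $w_J$. That part is homogeneous, and stable by Hurwitz's theorem, so the value is non-zero. The remaining roots are therefore negative at $\epsilon=0$, and they stay negative for small $\epsilon>0$. Thus $v_\epsilon+s\one\in\Gamma_z$ for all $s>0$. This gives $0\le\theta\cdot v_\epsilon=-\epsilon\theta_k$, a contradiction. So Lemma \ref{lem:minimal} applies.
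\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:balanced}]
By Lemma \ref{lem:cone}(2), the set
\[
\mathcal A=\Big\{(\theta_kz_k)_{k\le n}:\ z\in Z_h,\ \theta\in\Gamma_z^*,\ \sum_k\theta_k=1\Big\}\subset\bigoplus_kh_k^\perp
\]
is compact. Suppose that $0\notin\conv\mathcal A$. Then there are vectors $\eta_k\perp h_k$ such that $v(z)=(\eta_k\cdot z_k)_k$ pairs positively with every non-zero $\theta\in\Gamma_z^*$. Hence $v(z)\in\Gamma_z$ for all $z\in Z_h$. For small $\epsilon>0$ consider the closed caps
\[
C_k(\tau)=\{x\in\Sp:\ x\cdot h_k\ge\epsilon(1-\tau+\tau\,\eta_k\cdot x)\},\qquad0\le\tau\le1 .
\]

We claim that, if $\epsilon$ is small enough, the product of their boundary circles misses $Z$ for every $\tau$. Otherwise there are $\epsilon_j\to0$, $\tau_j\to\tau$ and such zeros $x^j\to z\in Z_h$. In the charts at $z$,
\[
\frac{2\im w^j}{\epsilon_j}\longrightarrow(1-\tau)\one+\tau v(z)\in\Gamma_z,
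\]
which contradicts Lemma \ref{lem:cone}(1).

Fix such an $\epsilon$. The product $\prod_kC_k(0)$ misses $Z$. If there were a first $\tau$ at which $\prod_kC_k(\tau)$ met $Z$, its interior would still miss $Z$. Lemma \ref{lem:hurwitz} would then give a zero with all coordinates on the boundary circles, which we have excluded. So $\prod_kC_k(1)$ misses $Z$. It is a product of closed hemispheres, contrary to $K_+=\emptyset$.

Therefore there are finitely many $z^j\in Z_h$ and non-zero $\theta^j\in\Gamma^*_{z^j}$ with
\[
\sum_j\theta_k^jz_k^j=0\qquad\text{for every }k .
\]
Let $E$ be the union of the supports of the $\theta^j$. By Lemma \ref{lem:dual}, $z_k^j\in P_k$ whenever $\theta_k^j>0$, which gives Definition \ref{def:balanced}(1). For (2), take the restriction of $z^1$ to the support of $\theta^1$. It is a partial zero by the same lemma.
\end{proof}

\section{Proof of Proposition \ref{prop:structure}}\label{app:structure}

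The set $K$ is semialgebraic, so the points near which it is a smooth submanifold of $\Sp^n$ are dense in it \cite[Chapter 9]{BCR}. Choose such a point $h^0$ with
\[
h^1\in U:=\{h\in K:h_k\ne-h_k^0\text{ for all }k\}.
\]
Let $T$ be the tangent space of $K$ at $h^0$, and let $\exp$ be the exponential map of $\Sp^n$ at $h^0$. By Proposition \ref{prop:convex}, every point of $U$ is $\exp\xi$ with $\xi\in T$ and all $|\xi_k|<\pi$. Since $K$ has dimension $\dim T$ near $h^0$, it follows that $\exp\xi\in K$ for all small $\xi\in T$.

Let $E$ be balanced for $h^0$. This property depends only on $h^0_E$. If $\xi_E=0$ for all $\xi\in T$, then alternative (1) holds with $L=U$. Otherwise we show that the fastest hemispheres turn about an antipodal zero.

\begin{lemma}\label{lem:axes}
Let $\xi\in T$ with $\xi_E\ne0$, and let $F$ be the set of $k\in E$ that maximise $|\xi_k|$. Then the axes $X_k=h_k^0\times\xi_k/|\xi_k|$, $k\in F$, form an antipodal zero.
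\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:axes}]
Fix $k\in F$. It is enough to find a minimal zero $X_{J'}$ with $k\in J'\subset F$, since we may then replace $\xi$ by $-\xi$.

Put $t_l=|\xi_l|$. Choose charts in which the $l$th hemisphere of $\exp(s\xi)$ is $e^{ist_l}\HH$. When $t_l>0$, the origin of the chart is $h^0_l\times\xi_l/|\xi_l|$. Since $0\in\conv P_k$, there is a minimal zero $z_J$ on the equators of $h^0$ with $k\in J\subset E$ and $z_k\ne\infty$. For each $l\in J$ with $z_l=\infty$, replace $w_l$ by $-1/w_l$ and $t_l$ by $-t_l$. Now $z_J$ is real, $|t_l|\le t_k$ on $J$, and $z_l=0$ whenever $t_l<0$.

\emph{The zero persists under dilations.} For complex $\zeta$ with $|\im\zeta|$ small, the polynomial
\[
p_\zeta(w)=p(e^{\zeta t_1}w_1,\dots,e^{\zeta t_n}w_n)
\]
is stable. For $y\in\HH^{J^c}$ and $\delta>0$, the function $\zeta\mapsto p_\zeta(z_J+i\delta\one,y)$ thus has no zero in this strip. Its limit as $\delta\to0$ vanishes at $\zeta=0$, so it vanishes identically.

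By minimality we can fix $y^0\in\HH^{J^c}$ with $\partial_lp(z_J,y^0)\ne0$ for all $l\in J$. Near $(\zeta,y)=(0,y^0)$, the ratio $\partial_lp_\zeta/\partial_kp_\zeta$ at $(z_J,y)$ is holomorphic, and it is positive by Lemma \ref{lem:stable}(1). It is therefore a constant $c_l>0$. Put $z^s=(e^{st_l}z_l)_{l\in J}$. Analytic continuation gives, for all real $s$, all $y$ and all $l\in J$,
\begin{equation}\label{eq:flow}
p(z^s,y)=0,\qquad \partial_lp(z^s,y)=c_l\,e^{s(t_k-t_l)}\,\partial_kp(z^s,y).
\end{equation}

\emph{Party $k$ is still needed in the limit.} As $s\to-\infty$, the point $z^s$ tends to a point $z^-$ with $z_l^-=0$ whenever $t_l\ne0$. Write $p(w_J,y^0)=A+w_kB$. The function $s\mapsto B(z^s)$ is analytic and non-zero at $0$, so it is non-zero along a sequence $s\to-\infty$. For these $s$, the function
\[
\varphi_s(\sigma)=z_k^s+(A/B)(z^s+\sigma\one)
\]
has non-negative imaginary part on $\HH$ and is holomorphic at $0$. By \eqref{eq:flow},
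\[
\varphi_s(0)=0,\qquad 0\le\varphi_s'(0)=\sum_{l\in J\setminus\{k\}}c_le^{s(t_k-t_l)}\le\sum_{l\in J}c_l=:C .
\]
So \eqref{eq:pick} gives $|\varphi_s(i\delta)|\le C\delta$, and in the limit $|(A/B)(z^-+i\delta\one)|\le C\delta$. By Lemma \ref{lem:stable}, $A$ is zero or vanishes at $z^-$ to higher order than $B$. Hence $w_k$ occurs in the lowest homogeneous part of $p(\cdot,y^0)$ at $z^-$.

Lemma \ref{lem:minimal} now gives a minimal zero $z^-_{J'}$ of $p(\cdot,y^0)$ with $k\in J'\subset J$. By Lemma \ref{lem:hurwitz} it is a partial zero of $p$, and so a minimal zero of $p$.

\emph{The limit involves only the fastest parties.} The derivation of \eqref{eq:flow} applies to $z^-_{J'}$, which the dilations fix. So $e^{s(t_k-t_l)}$ is constant in $s$ for $l\in J'$, that is, $t_l=t_k$. Therefore $J'\subset F$, none of the charts in $J'$ was inverted, and $z^-_{J'}=X_{J'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
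It remains to treat the case in which $\xi_E$ does not vanish identically on $T$. Choose $\xi\in T$ with $\xi_E\ne0$ such that two of the quadratic forms $|\xi_k|^2$, $k\in E$, agree at $\xi$ only if they agree on all of $T$. The set $F$ of Lemma \ref{lem:axes} is then constant near $\xi$.

Fix $k\in F$, and let $T_k$ be the projection of $T$ to the $k$th coordinate. On all of $T$, each $\xi_l$ with $l\in F$ is the image of $\xi_k$ under a fixed linear isometry.

If $\dim T_k=1$, every $h\in U$ is obtained on $F$ by rotating $h^0$ about the same axes $X_l$. So the antipodal zero $X$ lies on the equators of $h$, and (2) holds with a constant curve.

If $\dim T_k=2$, there are rotations $O_l\in SO(3)$, $l\in F$, with $O_lh_k^0=\pm h_l^0$, such that $X_l=O_lX_k$ for every direction in $T$ with $\xi_k\neq0$. Put $Y(x)=(O_lx)_{l\in F}$ for $x\in\Sp$. Applying Lemma \ref{lem:axes} to the directions near $\xi$ shows that $Y(x)$ is an antipodal zero for infinitely many $x$. Rotations are M\"obius maps. So for each $J\subset F$, the condition that $Y(x)_J$ is a partial zero is a system of polynomial equations in one complex variable, and it holds for all $x$ or for finitely many. Since $-Y(x)=Y(-x)$, it follows that $Y(x)$ is an antipodal zero for all $x$ outside a finite set.

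For $h\in U$, the points $h_l$ with $l\in F$ are obtained from $h^0_l$ by rotations through a common angle about the axes $O_lx$, for some $x$. Hence $h_l=\pm O_lh_k$, and $Y(x')$ lies on the equators of $h$ whenever $x'\cdot h_k=0$. Let $\gamma$ be the image under $Y$ of a short arc that crosses the equator of $h_k^1$ transversally and avoids the finite exceptional set. This arc also meets the equator of $h_k$ for all $h$ near $h^1$, which gives (2).
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{app:three}

We use Theorem \ref{thm:main} and Lemma \ref{lem:strategies}. An open hemisphere together with a half-open half of its equator satisfies the first condition in \eqref{eq:transversal}.

\emph{Cases \textup{(P)} and \textup{(W)}.} In case (P) with $\vartheta<\pi/4$, the closed unit polydisc contains no zero. For $\vartheta=\pi/4$ the pair is equivalent to the singlet, whose zero set is the diagonal. Any two closed hemispheres meet, so $K_+=\emptyset$.

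In case (W) the amplitude is $a_0+\sum_ka_kw_k$. Points with exactly one infinite coordinate are not in $Z$, and points with two or more are. The closed hemispheres not containing $\infty$ are the discs $|w-c|\le\sqrt{1+|c|^2}$. If $a_0>0$, take such a disc with large $c>0$ for each party. The amplitude has positive real part there, so $K_+\ne\emptyset$. If $a_0=0$ and, say, $a_3>a_1+a_2$, then $\{|w_1|,|w_2|\le1\le|w_3|\}$ contains no zero.

Now let $a_0=0$ and $2\max_ka_k\le a_1+a_2+a_3$. Suppose that a product of closed hemispheres $D_k$ contains no zero. Two of them, say $D_1$ and $D_2$, miss $\infty$. Their centres $c_k$ and radii $r_k$ satisfy $r_1r_2-|c_1||c_2|\ge1$. So the disc $-(a_1D_1+a_2D_2)/a_3$ has centre $c$ and radius $r$ with
\[
r^2-|c|^2\ge(a_1+a_2)^2/a_3^2\ge1 .
\]
It contains a closed hemisphere and therefore meets $D_3$, a contradiction.

To exclude paradoxes, put $\HH'=\HH\cup(0,\infty)$, $V_1=V_2=\HH'\cup\{0\}$ and $V_3=\HH'\cup\{\infty\}$, in the manner of \cite{BMT,Abramsky}. These sets satisfy \eqref{eq:transversal} in case (W). They also do so for $a_0=a_1=0$ and $a_2=a_3$, which covers (P) with $\vartheta=\pi/4$.

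\emph{Case \textup{(G)}.} Use the coordinates $u_k=\langle v_k'|x_k\rangle/\langle v_k|x_k\rangle$, in which the amplitude is proportional to $1+\rho e^{-i\Phi}u_1u_2u_3$. The unit disc is a hemisphere, so $K_+\neq\emptyset$ if $\rho<1$. From now on let $\rho=1$.

Points $u,u'$ of the unit circle are antipodal exactly when $u+u'=(1+uu')\sin\lambda_k$. So the halves of this equator are the arcs with centre $e^{i\beta_k}$ and angular half-width
\[
\alpha_k=\pi/2-\arcsin(\sin\lambda_k\cos\beta_k).
\]
A point of the unit torus is a zero exactly when its arguments sum to $\Phi+\pi$ modulo $2\pi$.

Given three such arcs, let $b\in[-\pi,\pi]$ be congruent to $\sum_k\beta_k-\Phi$. Each $\alpha_k$ is $1$-Lipschitz in $\beta_k$, so
\[
\sum_k\alpha_k\ge3\pi/2-\Lambda-|b| .
\]
The distance from $\sum_k\beta_k$ to $\Phi+\pi$ on the circle is $\pi-|b|$. If $\Lambda\le\pi/2$, the product of the closed arcs therefore contains a zero. Every closed hemisphere contains such an arc, so $K_+=\emptyset$. If $\Lambda<\pi/2$, the product of the open arcs contains a zero. Every set $V_k$ as in \eqref{eq:transversal} contains such an open arc, by separation in the equatorial plane. So the state admits a paradox.

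Let $\Lambda\ge\pi/2$, and take maximising $\beta_k$, so that $\sum_k\beta_k=\Phi$ and $\sum_k\alpha_k\le\pi$. Let $V_k$ be the open unit disc together with the corresponding half-open arc, where party $1$ omits its left endpoint and party $2$ its right endpoint. Then \eqref{eq:transversal} holds and there is no paradox.

Finally let $\Lambda>\pi/2$, so that $\sum_k\alpha_k<\pi$. Put
\[
D(\alpha)=\{u:2\re u\ge(1+|u|^2)\cos\alpha\},
\]
closed in the Riemann sphere. The cap $e^{i\beta_k}D(\alpha_k)$ is a hemisphere, because its boundary contains the two ends of the arc. We must show that $u_1u_2u_3\ne-1$ for $u_k\in D(\alpha_k)$. We may assume $\alpha_1,\alpha_2<\pi/2$. Then $u_k=e^{s_k+i\phi_k}$ is finite and non-zero for $k=1,2$, with
\[
\cos\phi_k\ge\cos\alpha_k\cosh s_k>0,\qquad \sin^2\phi_k+\sinh^2s_k\le\sin^2\alpha_k\cosh^2s_k .
\]
The Cauchy--Schwarz inequality gives
\[
\cos(\phi_1+\phi_2)\ge\cos(\alpha_1+\alpha_2)\cosh s_1\cosh s_2+|\sinh s_1\sinh s_2|\ge\cos(\alpha_1+\alpha_2)\cosh(s_1+s_2).
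\]
Since $-\cos(\alpha_1+\alpha_2)<\cos\alpha_3$, the point $-1/(u_1u_2)$ is not in $D(\alpha_3)$. Hence $K_+\ne\emptyset$. \qed

\end{document}
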